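\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\win}[1]{\langle #1\rangle}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Cont}{Cont}
\renewcommand{\Re}{\mathrm{Re}}

\begin{document}
\title{A short proof of the convergence of random walk frontier\\ in natural parametrization}
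\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Gao, Li, Liu, Liu and Shiraishi that the frontier of planar simple random walk, run at constant speed, converges to the Brownian frontier parametrized by its Minkowski content. The convergence of the occupation measure is obtained on the way. Sharp asymptotics are needed at one point only: two-point Green's functions are replaced by the independence of increments in disjoint time intervals.
\end{abstract}

\section{Introduction}
The outer boundary of a planar Brownian path, its \emph{frontier}, is a curve of dimension $4/3$. This prediction of Mandelbrot was reduced to the value of a disconnection exponent by Lawler \cite{L96}, and the exponent was computed by Lawler, Schramm and Werner \cite{LSW01,LSW02}. The frontier of simple random walk approximates the Brownian one in the Hausdorff metric, by the work of van de Brug, Camia and Lis \cite{VCL16}.

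Gao, Li, Liu, Liu and Shiraishi \cite{GLLLS} strengthened this to convergence in \emph{natural parametrization}. Their proof adapts the $L^2$ method developed for cut points in \cite{HLLS22,GLPS23}. It goes through frontier disks, sharp two-point asymptotics, discrete separation lemmas, an inward coupling, mixed second moments under the Skorokhod embedding, and the tightness criterion of \cite{AB99}. In this paper we prove their theorem without these tools and without using any estimate from \cite{GLLLS,HLLS22,GLPS23}.

The results on curves and on measures are stated in Sections \ref{sec:np} and \ref{sec:occ}.

\subsection{Convergence under natural parametrization}\label{sec:np}
For a compact set $K\subset\Cb$, let $\Ext(K)$ be the unbounded component of $\Cb\setminus K$, and put $\fr(K)=\partial\Ext(K)$. With $K^\eps$ the $\eps$-neighborhood of $K$, the \emph{Minkowski content} is
\[
\Cont_{4/3}(K)=\lim_{\eps\to0}\eps^{-2/3}\Area(K^\eps).
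\]
Run a Brownian motion $W$ from $0$ until the time $T$ at which it leaves the unit disk. Let $\wt\gamma$ go once counterclockwise along $\fr(W[0,T])$, beginning at $W(T)$, in the \emph{natural parametrization}, which means that $\Cont_{4/3}(\wt\gamma[0,t])=t$. The existence of this parametrization belongs to the set-up of the theorem. In \cite{GLLLS} it is attributed to \cite{LR15} and the $\mathrm{SLE}_{8/3}$ description of the frontier \cite{LSW03,Q21}. We keep it as the definition of $\wt\gamma$ and do not reprove it. It is used only at the end of Section \ref{sec:final}, to recognize a limit that has by then been constructed.

For real $N\ge1$ (in \cite{GLLLS}, $N=e^n$), let $K_N$ be the trace of a simple random walk on $N^{-1}\Zb^2$, started at $0$ and stopped on leaving the unit disk. Let $\gamma_N$ go once counterclockwise along $\fr(K_N)$, beginning at the last point of the walk and spending time $c_1N^{-4/3}$ on each step. Curves $\gamma,\gamma'$ of durations $t_\gamma,t_{\gamma'}$ are compared by
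\[
\rho(\gamma,\gamma')=\inf_\psi\Big[\sup_t|\psi(t)-t|+\sup_t|\gamma'(\psi(t))-\gamma(t)|\Big],
\]
where $\psi$ ranges over the increasing homeomorphisms from $[0,t_\gamma]$ onto $[0,t_{\gamma'}]$.

\begin{thm}\label{thm:main}
There is a constant $c_1\in(0,\infty)$ for which $\gamma_N$ converges in law to $\wt\gamma$ with respect to $\rho$ as $N\to\infty$.
\end{thm}

We parametrize both frontiers by exterior conformal maps, which converge uniformly by a classical criterion. What remains is to show that the clocks converge, and this is a statement about measures.

\subsection{Convergence of occupation measure}\label{sec:occ}
Let $\nu$ be the Minkowski content measure of the Brownian frontier, that is, the weak limit of $\eps^{-2/3}\Area(\,\cdot\cap\fr(W[0,T])^\eps)$. Our proof shows in passing that this limit exists in probability.

\begin{thm}\label{thm:measure}
There is a constant $c_2\in(0,\infty)$ for which
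\[
\nu_N=c_2N^{-4/3}\sum_{x\in N^{-1}\Zb^2\cap\fr(K_N)}\delta_x
\]
converges in law to $\nu$ in the weak topology of finite measures.
\end{thm}

In \cite{GLLLS} one symbol serves for $c_1$ and $c_2$. It has to be read as two constants, because $\gamma_N$ visits some vertices more than once; see Remark \ref{rmk:const}.

We write the number of steps, the number of vertices and the area of a neighborhood of the frontier as sums over time of local weights, and treat all three together. Non-disconnecting Brownian motions forget their past, so the three sums have, up to constants, the same conditional mean given the macroscopic path. To remove the conditioning, cut time into $m$ blocks. These are conditionally independent and each contributes at most order $m^{-2/3}$. The conditional variance is therefore $O(m\cdot m^{-4/3})$, which tends to zero.

Several ideas are borrowed. Lemma \ref{lem:sep} and the scheme of its proof are Lawler's \cite{L96}; see also \cite[Section 6]{LSW02b}. Loss of memory was proved for intersection exponents by coupling in \cite{L98,LSW02}, and our version imitates the oscillation proof of the boundary Harnack principle. Passing sharp asymptotics to the walk one scale at a time is in the spirit of \cite{S12}, and ratio limits were used to construct scaling limits of counting measures in \cite{GPS13}. Resampling conditionally independent blocks is a known way to prove measurability; see e.g.\ \cite{GM20}. Lemma \ref{lem:contact} is a form of the absence of touchings in \cite{VCL16}. The criterion for conformal maps was applied to percolation in \cite{CN07}. Deducing natural parametrization from occupation measures follows \cite{AKM13,GLLLS}.

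\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the published results that we use. Section \ref{sec:memory} proves the loss of memory, and Section \ref{sec:moments} turns it into a one-point estimate. Theorem \ref{thm:measure} is proved in Section \ref{sec:measure} and Theorem \ref{thm:main} in Section \ref{sec:curve}. The appendices contain the proofs of three lemmas.

\section{Notation and Preliminaries}\label{sec:prelim}
We fix notation in Section \ref{sec:notation} and state our inputs in Section \ref{sec:inputs}.

\subsection{Notation}\label{sec:notation}
\paragraph{Conventions.} We put $\alpha=2/3$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants. An event is \emph{negligible} if its probability is $O(N^{-10})$.

\paragraph{Sets.} The open disk of center $x$ and radius $r$ is $D(x,r)$. A set $Z$ \emph{survives} a compact set $K$ if $Z\cap\Ext(K)\ne\emptyset$. We use the same word for points.

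\paragraph{Paths.} The process $(X(t))_{t\in\mathbb R}$, with $X(0)=0$, is either a linearly interpolated two-sided simple random walk on $\Zb^2$ or a two-sided Brownian motion. Brownian motions in the plane are normalized to have the covariance of the walk. Hitting times of the walk are taken among the integers. We write $X^N(t)=X(N^2t)/N$.

\subsection{Preliminaries}\label{sec:inputs}
\paragraph{Non-disconnection.} Start two independent Brownian motions from independent uniform points of the unit circle and stop them at radius $R\ge1$. By \cite{L96} or \cite[Corollary 1.2]{LSW02b}, with the value of the exponent from \cite{LSW02},
\begin{equation}\label{eq:arm}
\Pb\big(\ol D(0,1)\text{ survives the union of the two paths}\big)\asymp R^{-\alpha}.
\end{equation}
The upper bound holds for all starting points in $\ol D(0,1)$, since the hitting distribution at radius $2$ has a bounded density.

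\paragraph{Loops.} Suppose that $X$ crosses an annulus of radii $r<R$, inwards or outwards, where $r\ge1$ for the walk. At each dyadic scale it has a conditional chance at least $c$ to close a loop around the center. Hence
\begin{equation}\label{eq:loop}
\Pb(\text{the crossing contains no loop in the annulus around the inner disk})\le C(r/R)^c.
\end{equation}

\paragraph{Strong approximation.} A walk and a Brownian motion from the same point can be coupled so that, outside a negligible event, they stay within distance $N^{1/4}$ up to time $N^3$ \cite[Theorem 7.1.1]{LL10}.

\paragraph{Plane topology.} We use Janiszewski's theorem \cite[Section 1.1]{P92} and Eilenberg's criterion \cite{E36} in the following forms.
\begin{itemize}
\item[(J)] If $K,K'$ are compact and $K\cap K'$ is connected, then $\Ext(K\cup K')=\Ext(K)\cap\Ext(K')$.
\item[(E)] Let $x$ be a path avoiding $z$, and let $\theta$ be a continuous argument of $x-z$. Then $z$ survives the trace of $x$ if and only if $x(s)=x(t)$ always implies $\theta(s)=\theta(t)$.
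\end{itemize}

\paragraph{Conformal maps.} If $K$ is the trace of a non-constant curve, the conformal map from $\{|z|>1\}$ onto $\Ext(K)$ that fixes $\infty$ with positive derivative extends continuously to the unit circle. Let such traces $K_N$ tend to $K$ in the Hausdorff metric, and let a fixed disk be disjoint from every $\Ext(K_N)$. Assume that the $K_N$ are \emph{uniformly locally connected}: for each $\eps>0$ there is $\delta>0$ such that, for all $N$, points of $K_N$ within distance $\delta$ are joined by a continuum in $K_N$ of diameter at most $\eps$. Then the maps converge uniformly on the unit circle. This is \cite[Theorems 1.8 and 2.1, Corollary 2.4]{P92}, after an inversion about the center of the disk.

\paragraph{Exceptional points.} For a fixed compact interval $I$, the following hold almost surely. No point of $\fr(W[I])$ is visited three times during $I$ \cite{BW96}. The cut times, those $t\in I$ for which the parts of $W|_I$ before and after $t$ are disjoint, have Hausdorff dimension $3/8$ \cite{L96a,LSW01}. Finally, $\dim W(E)=2\dim E$ simultaneously for all sets $E$ of times, by Kaufman's theorem \cite[Chapter 9]{MP10}.

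\section{Loss of memory for non-disconnecting Brownian motions}\label{sec:memory}
This section concerns Brownian motion only. We prove a ratio limit theorem that is uniform over all initial conditions.

A \emph{configuration at radius $r$} is $\omega=(K,Z,x_1,x_2)$, where the compact set $K$ and the \emph{target} $Z$ lie in $\ol D(0,r)$, and $x_1,x_2\in K$ are the \emph{tips}. From the tips we run independent Brownian motions, the \emph{arms}. The union of $K$ and the arms is the \emph{trace}. Let $u_R(\omega)$ be the probability that $Z$ survives the trace when both arms are stopped at radius $R\ge r$.

A \emph{rule at radius $R$} consists of measurable functions $\sigma_1,\sigma_2\in[0,\infty)$ and $G\in[0,1]$ of the pair of paths that the arms follow after reaching radius $R$. Let arm $i$ run for the additional time $\sigma_i$, and put
\[
v(\omega)=\Eb[G;\ Z\text{ survives the resulting trace}].
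\]

\begin{thm}\label{thm:ratio}
For every rule at radius $R$ there is $\kappa\in[0,1]$ such that
\[
|v(\omega)-\kappa\,u_R(\omega)|\le Ce^{-c\sqrt n}\,u_R(\omega)
\]
for all $n\ge0$ and all configurations $\omega$ at radius $e^{-n}R$. The constants $c,C$ are universal.
\end{thm}

For the rule ``continue to radius $\lambda R$'' with $G=1$, the number $\kappa$ is independent of $R$ by scaling. Multiplying the ratios along $R=\lambda^k$ and comparing with \eqref{eq:arm} gives $\kappa=\lambda^{-\alpha}$. Thus
\begin{equation}\label{eq:ratio}
u_{\lambda R}(\omega)=\lambda^{-\alpha}u_R(\omega)\big(1+O(e^{-c\sqrt n})\big),\qquad1\le\lambda\le10.
\end{equation}

For the proof we map $\Cb\setminus\{0\}$ to the cylinder $\Cb/2\pi i\Zb$ by the logarithm and call the real part the \emph{level}. Until they reach radius $R$, we time the arms as standard Brownian motions on the cylinder. Let $\Sigma$ be the rectangle $[3,5]\times[-1,1]$, and let $\Delta\subset\Sigma$ be the closed disk of center $4$ and radius $1/2$. We say that
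\begin{itemize}
\item a trace $K$ is \emph{good} if $K\subset\{\Re<3\}\cup\Sigma$ and $Z$ survives $K\cup\Sigma$;
\item a compact set $\Gamma$ is \emph{nice} if $\Gamma\subset\{\Re>5\}\cup\Sigma$ and $\Gamma\cup\Sigma$ does not separate the two ends of the cylinder.
\end{itemize}
If $Z$ lies at levels at most $0$, $K$ is good and $\Gamma$ is nice, then $Z$ survives $K\cup\Gamma$. Indeed, follow the path given by goodness until its first visit to level $3$, and the path given by niceness after its last visit to level $5$. The two can be joined inside the connected set $\{3\le\Re\le5\}\setminus\Sigma$.

The next two lemmas are proved in Appendix \ref{app:sep}. The second is obtained from the first by time reversal.

\begin{lemma}\label{lem:sep}
Let $\omega$ be a configuration at level $0$ with tips on that level, and let $h(\omega)$ be the probability that $Z$ survives up to level $1$. With probability at least $c\,h(\omega)$, the trace up to level $4$ is good and both arms end in $\Delta$.
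\end{lemma}

\begin{lemma}\label{lem:start}
Start two arms from independent uniform points of $\Delta$, and let $\Gamma_n$ be their union up to level $n\ge8$. The event $\Nc_n=\{\Gamma_n\text{ is nice and }\Gamma_8\text{ is connected}\}$ has probability at least $ce^{-\alpha n}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Write $u=u_R$. Both $u(\omega)$ and $v(\omega)$ are the averages of their values at the configuration reached at any intermediate radius. So we may assume that the tips lie on the bounding circle. For the same reason, the smallest interval $[\kappa_n^-,\kappa_n^+]\subset[0,1]$ that contains $v/u$ for all configurations at radius $e^{-n}R$ with $u>0$ decreases with $n$. Let $d_n$ be its length. We show that
\begin{equation}\label{eq:osc}
d_{m+n}\le(1-c)d_n+Ce^{-cm},\qquad m\ge8,\ n\ge0.
\end{equation}
The theorem follows by iterating \eqref{eq:osc} about $\sqrt n$ times with $m$ of order $\sqrt n$.

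\emph{A common future.} Scale so that $\omega$ is at level $0$ and $R$ is level $m+n$. Let $\omega'$ be the configuration at level $m$, and write $h=h(\omega)$. After the event of Lemma \ref{lem:sep}, ask each arm to stay in $\Sigma$ for one more unit of time. The heat kernel killed outside $\Sigma$ is bounded below on $\Delta\times\Delta$. Thinning with an independent uniform variable, we therefore get an event $\Gc$ of probability $c_0h$, with $c_0>0$ universal, given which the trace is good and the two positions are independent and uniform in $\Delta$.

Define $\Gamma_\ell$ and $\Nc_m$ from the arms restarted at these positions, and let $\Gamma$ be their union up to the end prescribed by the rule. On $\Gc\cap\Nc_m$ the target survives up to level $m$. The numbers
\begin{align*}
U&=\Pb(\Nc_m,\ \text{the origin survives }\Gamma_{m+n}\mid\Gc),\\
V&=\Eb[G;\ \Nc_m,\ \text{the origin survives }\Gamma\mid\Gc]
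\end{align*}
do not depend on $\omega$. Since $\Nc_{m+n}\subset\Nc_m$, Lemma \ref{lem:start} gives $U\ge ce^{-\alpha(m+n)}$.

\emph{Forgetting the past.} Work on $\Gc\cap\Nc_m$, and suppose that no arm returns to level $5$ between reaching level $m$ and its end. Then the trace up to level $m$ meets $\Gamma$ exactly in the connected set $\Gamma_m$. Moreover, $\Gamma$ avoids the closed unit disk, which contains $Z$. By (J), $Z$ survives the final trace if and only if the origin survives $\Gamma$.

Given the trace up to level $m$, the probability that an arm does return while $Z$ or the origin survives the rest of the arms is at most $Ce^{-cm}e^{-\alpha n}$. Indeed, if the return comes before level $m+n$, the arm must first climb back to level $m$ without a loop, which costs $Ce^{-cm}$ by \eqref{eq:loop}. Then \eqref{eq:arm} applies to its remainder and the other arm. If the return comes later, use \eqref{eq:arm} first and then \eqref{eq:loop} for the descent.

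We have $\Pb(\Nc_m\mid\Gc)\le Ce^{-\alpha m}$ by \eqref{eq:arm}, and $u$ is the case $\sigma_i=0$, $G=1$ of $v$. Hence
\begin{equation}\label{eq:common}
\begin{aligned}
\Eb[v(\omega');\Gc\cap\Nc_m]&=c_0h\big(V+O(e^{-cm})U\big),\\
\Eb[u(\omega');\Gc\cap\Nc_m]&=c_0h\big(U+O(e^{-cm})U\big).
\end{aligned}
\end{equation}

\emph{Reducing the oscillation.} One of $V-\kappa_n^-U$ and $\kappa_n^+U-V$ is at least $d_nU/2$, and which one does not depend on $\omega$. Suppose that it is the first. As $v-\kappa_n^-u\ge0$ at level $m$, \eqref{eq:common} gives
\[
v(\omega)-\kappa_n^-u(\omega)\ge c_0hU\big(d_n/2-Ce^{-cm}\big)^+.
\]
By \eqref{eq:arm}, $u(\omega)\le Che^{-\alpha(m+n)}\le ChU$. Therefore $\kappa_{m+n}^-\ge\kappa_n^-+cd_n-Ce^{-cm}$. In the other case the upper endpoint drops by the same amount. This proves \eqref{eq:osc}.
\end{proof}

\section{Moment estimates for frontier weights}\label{sec:moments}
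Section \ref{sec:weights} introduces the weights and states the one-point estimate, which is proved in Section \ref{sec:one}. Section \ref{sec:four} gives the only multi-point bound that we need.

\subsection{Frontier weights}\label{sec:weights}
Let $k$ be an integer and $J\supset[k,k+1]$ a compact interval. The step $[k,k+1]$ carries \emph{marks}. Each mark has a target and may or may not be \emph{active} in $J$. There are three cases.
\begin{itemize}
\item \emph{Edges} ($X$ is the walk). The marks are the two sides of the edge $X[k,k+1]$. The target is the center of the lattice square on that side. The marks are active if no earlier step in $J$ uses this edge.
\item \emph{Vertices} ($X$ is the walk). There is one mark. Its target consists of the centers of the four squares at $X(k+1)$. It is active if this vertex is not visited earlier in $J$.
\item \emph{Area} ($X$ is Brownian). The marks are the points $y$ such that $D(y,1)$ meets $X[k,k+1]$. The target is $D(y,1)$. The mark is active if $D(y,1)$ misses $X[J\cap(-\infty,k]]$.
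\end{itemize}
The \emph{weight} $w_k(J)$ is the number, or in the last case the area, of the active marks whose target survives $X[J]$. We set $w_k(J)=0$ if $[k,k+1]\not\subset J$.

Write $w=w_0$ and $\win{s,t}=[-s,1+t]$. The \emph{arms} of $X$ are $t\mapsto X(-t)$ and $t\mapsto X(1+t)$, $t\ge0$. Let $T_R^i$ be the first time at which arm $i$ has modulus at least $R$, and put
\[
J_R=\win{T_R^1,T_R^2},\qquad p(R)=\Eb\,w(J_R).
\]
The weights share the following properties.
\begin{itemize}
\item[(W1)] $w_k(J)$ is a function of the increments of $X$ on $J$, is stationary in time, decreases as $J$ grows, and has finite moments.
\item[(W2)] Targets lie within distance $2$ of $X[k,k+1]$. Adding pieces of path that stay farther away does not change which marks are active.
\item[(W3)] $p(R)\ge cR^{-2}$ for $R\ge1$.
\end{itemize}
For (W3), confine each arm to a lower half-plane that keeps a mark active and its target exposed. By gambler's ruin this costs $c/R$ per arm. For edges, take a horizontal step and let both arms first step down. For vertices, take an upward step. For area, let $X[0,1]$ rise $5$ units above both of its endpoints.

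\begin{thm}[One-point estimate]\label{thm:one}
For each weight there is $c_w\in(0,\infty)$ such that the following hold.
\begin{itemize}
\item[(i)] $R^\alpha p(R)\to c_w$ as $R\to\infty$.
\item[(ii)] $\Eb\,w\win{m,m}\le C(1+m)^{-1/3}$ for all $m\ge0$.
\item[(iii)] Let $G$ be a $[0,1]$-valued function of the two arms, rescaled as in $X^N$, that is Lipschitz for the uniform norm on a bounded time interval. If $s_N\to s>0$ and $t_N\to t>0$, then
\[
c_w^{-1}N^\alpha\,\Eb\big[w\win{s_NN^2,t_NN^2}\,G\big]
\]
converges to a limit that depends on $s,t,G$ but not on the weight.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{thm:one}}\label{sec:one}
We keep the path up to radius $R_0=N^{1-\delta}$, where $0<\delta\le1/8$, and make it Brownian afterwards. Let $\wh X$ equal $X$ on $J_{R_0}$ and continue at its two ends with independent Brownian motions. Couple each of them to the corresponding arm of $X$ by strong approximation. If $X$ is Brownian, take $\wh X=X$.

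Let $\wh w(J)$ count the marks that are active in $J\cap J_{R_0}$ and whose target survives $\wh X[J]$. We set $\wh w=0$ on the negligible event $X[0,1]\not\subset D(0,N^{1/2})$. Define $\wh T_R^i$, $\wh J_R$ and $\wh p(R)$ accordingly. The following comparison is proved in Appendix \ref{app:couple}.

\begin{lemma}\label{lem:couple}
There is $b\in(0,1]$, independent of $\delta$, with the following property. Let $(Y,y)$ and $(Y',y')$ be $(X,w)$ and $(\wh X,\wh w)$ in either order. Given $X|_{J_{R_0}}$, let $\sigma_i\in[T^i_{R_0},T^i_{R_0}+N^3]$ be a stopping time for arm $i$ of $Y$. Then
\[
\Eb\big(y\win{\sigma_1+N^{3/2},\sigma_2+N^{3/2}}-y'\win{\sigma_1,\sigma_2}\big)^+\le CN^{-b}p(R_0).
\]
\end{lemma}

We fix $\delta=b/8$. By (W1), (W3) and the Cauchy--Schwarz inequality, the contribution of a negligible event is also $O(N^{-b}p(R_0))$.

\begin{proof}[Proof of (i)]
Let $R\asymp N$. Apply Lemma \ref{lem:couple} with $\sigma_i$ the time at which arm $i$ of $Y$ reaches radius $R+2N^{1/4}$, truncated as required. Outside a negligible event, arm $i$ of $Y'$ has reached radius $R$ by time $\sigma_i$, and arm $i$ of $Y$ has not reached radius $R+N^{7/8}$ by time $\sigma_i+N^{3/2}$. Thus
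\begin{equation}\label{eq:sandwich}
p(R+N^{7/8})\le\wh p(R)+CN^{-b}p(R_0),\qquad\wh p(R+N^{7/8})\le p(R)+CN^{-b}p(R_0).
\end{equation}
Each mark counted by $\wh w(J_{R_0})$ defines a configuration at radius $R_0+1$. So by \eqref{eq:ratio}, $R^\alpha\wh p(R)$ is constant on $[N/2,4N]$ up to a factor $1+O(e^{-c\sqrt{\log N}})$. Put $A(n)=e^{\alpha n}p(e^n)$ and take $N=e^n$. For large $n$ and $0\le s\le1$ we get
\begin{equation}\label{eq:rec}
|A(n+s)-A(n)|\le Ce^{-c\sqrt n}A(n)+Ce^{-bn/2}A((1-\delta)n).
\end{equation}
The coefficients are summable. Hence the running maximum of $A$ is bounded, and then $A$ converges to some $c_w\ge0$.

Suppose that $c_w=0$, and put $A^*(n)=\sup_{n'\ge n}A(n')$. Summing \eqref{eq:rec} and absorbing the first term gives $A^*(n)\le Ce^{-bn/2}A^*((1-\delta)n)$ for large $n$. So $\beta=\liminf(-n^{-1}\log A^*(n))$ satisfies $\beta\ge b/2+(1-\delta)\beta$, that is, $\beta\ge4$. But $\beta\le2$ by (W3).
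\end{proof}

\begin{proof}[Proof of (ii)]
It suffices to combine (i) with the case $R=\sqrt m$ of the bound
\begin{equation}\label{eq:slow}
\Eb\big[w(J_R\cap\win{m,m});\ J_R\not\subset\win{m,m}\big]\le CR^{-\alpha}e^{-cm/R^2},\qquad1\le R\le\sqrt m.
\end{equation}
To prove it, put $r_j=2^{-j}R$, and let $E_j$ be the event that both arms reach radius $r_j$ by time $2^{-j}m$. For the first $j$ with $r_j<1$, declare $E_j$ to be certain and $J_{r_j}=[0,1]$. If $E_0$ fails, some $E_j\setminus E_{j-1}$ occurs. Then the weight in \eqref{eq:slow} is at most $w(J_{r_j})$, and one arm spends a further time $2^{-j}m$ in $D(0,2r_j)$. By (i) and the Markov property, this event contributes at most $Cr_j^{-\alpha}\exp(-c2^jm/R^2)$. Now sum over $j$.
\end{proof}

By (i) and \eqref{eq:arm}, we also have $\wh p(R)\le CR^{-\alpha}$ for all $R\ge1$. So (ii) and \eqref{eq:slow} hold for $\wh w$ as well, with the same proof.

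\begin{proof}[Proof of (iii)]
For $\lambda>0$ let
\[
Q_N(\lambda)=c_w^{-1}N^\alpha\,\Eb\big[w\win{\lambda sN^2,\lambda tN^2}\,G\big],
\]
and define $\wh Q_N(\lambda)$ in the same way from $\wh X$ and $\wh w$. Fix $\lambda<\lambda'$. Outside a negligible event, $T^i_{R_0}\le N^{2-\delta}$ and the values of $G$ for $X$ and $\wh X$ differ by $O(N^{-3/4})$. Since $N^\alpha p(R_0)=O(N^{\delta})$, Lemma \ref{lem:couple} gives
\begin{equation}\label{eq:Q1}
Q_N(\lambda')\le\wh Q_N(\lambda)+o(1),\qquad\wh Q_N(\lambda')\le Q_N(\lambda)+o(1).
\end{equation}

For small $r>0$, define $Q_N^r(\lambda)$ like $\wh Q_N(\lambda)$, but start the clocks at radius $rN$. That is, use the interval $\win{\wh T^1_{rN}+\lambda sN^2,\wh T^2_{rN}+\lambda tN^2}$ and evaluate $G$ on the arms after the times $\wh T^i_{rN}$. This is a rule at radius $rN$, and its constant $\kappa=\kappa_r(\lambda)$ depends neither on $N$ nor on the weight. By (i) and \eqref{eq:sandwich}, $(rN)^\alpha\wh p(rN)\to c_w$. So Theorem \ref{thm:ratio} gives
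\begin{equation}\label{eq:Q2}
Q_N^r(\lambda)\to r^{-\alpha}\kappa_r(\lambda).
\end{equation}

We next compare $Q_N^r$ with $\wh Q_N$. By \eqref{eq:slow}, the event $\max_i\wh T^i_{rN}>rN^2$ contributes at most $Cr^{-\alpha}e^{-c/r}$ to either quantity. On its complement, all the intervals involved contain $\wh J_{rN}$. By the Markov property, we lose at most $Cr^{-\alpha}\exp(-cr^{-1/3})$ if we also assume that, after radius $r$ and within the relevant time range, no rescaled arm moves by $r^{1/3}$ in time $r$. The two values of $G$ then differ by $O(r^{1/3})$. By (ii), for small $r$ and large $N$,
\begin{equation}\label{eq:Q3}
\wh Q_N(\lambda')-Cr^{1/3}\le Q_N^r(\lambda)\le\wh Q_N(\lambda)+Cr^{1/3}.
\end{equation}

Let $Q_N'$ be defined from a second weight, possibly the same one. Combining \eqref{eq:Q1}--\eqref{eq:Q3} and letting $r\to0$, we obtain
\begin{equation}\label{eq:Q4}
\limsup_NQ_N(\lambda')\le\liminf_NQ_N'(\lambda)\qquad\text{whenever }\lambda<\lambda'.
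\end{equation}
If $G=1$, then $Q_N(\lambda)=\lambda^{-1/3}Q_{N\sqrt\lambda}(1)$, so \eqref{eq:Q4} shows that $Q_N(\lambda)$ converges to a multiple of $\lambda^{-1/3}$. For general $G$, the difference $Q_N(\lambda)-Q_N(\lambda')$ lies between $0$ and its value for $G=1$. We may therefore let $\lambda,\lambda'\to1$ in \eqref{eq:Q4}, and replace $s,t$ by $s_N,t_N$ using monotonicity.
\end{proof}

\subsection{A fourth moment bound}\label{sec:four}
Let $M(I)=\sum_kw_k(I)$ be the total weight of an interval $I$.

\begin{lemma}\label{lem:four}
We have $\Eb[M(I)^4]\le C|I|^{8/3}$.
\end{lemma}

\begin{proof}
We may take $I=[0,n]$ with $n$ an integer. Let $0=k_0\le k_1\le\dots\le k_4\le k_5=n-1$ and $g_i=1+k_{i+1}-k_i$. In $w_{k_i}(I)$, shrink $I$ so that it extends $\lfloor(g_{i-1}\wedge g_i)/4\rfloor$ on each side of the step. Distinct indices get intervals with disjoint interiors, and a repeated index gets a single step. By (W1), independence and Theorem \ref{thm:one}(ii),
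\[
\Eb\prod_{i=1}^4w_{k_i}(I)\le C\prod_{i=1}^4(g_{i-1}\wedge g_i)^{-1/3}\le Cn^{-4/3}\prod_{i=0}^4(n/g_i)^{2/3}.
\]
One of the five $g_i$ is at least $n/5$. Summing the last product over the other four gives $O(n^4)$.
\end{proof}

\section{Convergence of occupation measure}\label{sec:measure}
In Section \ref{sec:stable} we show that survival is stable under small perturbations of the path. We use this in Section \ref{sec:fixed} to treat a fixed time interval, and pass to the exit time in Section \ref{sec:exit}.

From now on $N\to\infty$ along an arbitrary sequence. By the theorems of Donsker and Skorokhod, we choose the walks so that $X^N\to W$ locally uniformly on $[0,\infty)$, almost surely. In the Brownian case we take $X^N=W$.

\subsection{Stability of survival}\label{sec:stable}
\begin{lemma}\label{lem:contact}
For disjoint compact intervals $I,I'$ of positive length,
\[
\lim_{\eps\to0}\limsup_{N\to\infty}\Pb\big(0<\dist(X^N[I],X^N[I'])\le\eps\big)=0.
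\]
\end{lemma}

\begin{proof}
Let $I$ precede $I'$. Almost surely $W(\max I')\notin W[I]$. So for small $\eta$ and large $N$, with probability close to one, $X^N[I]$ has diameter at least $\eta$ and the path stays at distance at least $\eta$ from it during the last $\eta$ units of time in $I'$. Consider the first time in $I'$ at which the path is within $2\eps$ of $X^N[I]$. By \eqref{eq:loop}, with probability tending to one as $\eps\to0$, it then surrounds the $3\eps$-disk about its position within distance $\sqrt\eps$ and time $\eta/2$. This loop meets $X^N[I]$.
\end{proof}

\begin{lemma}\label{lem:pattern}
Let two paths $x,y:J\to\Cb$ agree on a subinterval $I$, possibly a single point. Cut $J$ into closed intervals $I_j$. Suppose that each $x[I_j]\cup y[I_j]$ has diameter at most $\eta$, and that $x[I_j]$ meets $x[I_l]$ exactly when $y[I_j]$ meets $y[I_l]$. If $\dist(z,x[J\setminus I])\ge20\eta$, then $z$ survives $x[J]$ if and only if it survives $y[J]$.
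\end{lemma}

\begin{proof}
We may assume that $z\notin x[I]$. Choose continuous arguments $\theta_x,\theta_y$ of $x-z$ and $y-z$ that agree on $I$. They differ everywhere by less than $1/2$. If $z$ does not survive $x[J]$, then (E) gives $s\in I_j$ and $t\in I_l$ with $x(s)=x(t)$ and $|\theta_x(s)-\theta_x(t)|\ge2\pi$. If $s,t\in I$, the same pair works for $y$. Otherwise $|x(s)-z|\ge20\eta$, so $\theta_y$ varies by less than $1/2$ on $I_j$ and on $I_l$. There are $s'\in I_j$ and $t'\in I_l$ with $y(s')=y(t')$, and then $|\theta_y(s')-\theta_y(t')|\ge2\pi-2$. By (E), $z$ does not survive $y[J]$. The converse is symmetric, with $19\eta$ in place of $20\eta$.
\end{proof}

\subsection{A fixed time interval}\label{sec:fixed}
\begin{prop}\label{prop:fixed}
For $0<a<q$, the random variables
\[
\xi_N=c_w^{-1}N^{-4/3}\sum_{0\le k<aN^2}w_k([0,qN^2])
\]
converge in $L^1$ to a function of $W|_{[0,q]}$ that is the same for all weights.
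\end{prop}

\begin{proof}
\emph{The conditional mean.} Let $G:C[0,q]\to[0,1]$ be Lipschitz. Write $\Eb[\xi_NG(X^N)]$, up to $o(1)$, as an integral over $s\in(0,a)$ with $k=\lfloor sN^2\rfloor$. Let $\beta^1,\beta^2$ be the rescaled arms of $X(k+\cdot)-X(k)$. Outside a negligible event, $X^N$ is within $O(N^{-1/2})$ of the path
\[
t\mapsto\beta^1((s-t)^+)+\beta^2((t-s)^+)-\beta^1(s).
\]
So the integrand converges by Theorem \ref{thm:one}(iii), and it is $O(s^{-1/3})$ by part (ii). Hence $\Eb[\xi_NG(X^N)]$ has a limit that does not depend on the weight. By Lemma \ref{lem:four}, $\xi_N$ is bounded in $L^2$, so we may replace $G(X^N)$ by $G(W)$. By density, there is a square-integrable function $\xi$ of $W|_{[0,q]}$, the same for all weights, such that
\begin{equation}\label{eq:weak}
\Eb[\xi_NF]\to\Eb[\xi F]\qquad\text{for every square-integrable function $F$ of }W|_{[0,q]}.
\end{equation}

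Cut $J=[0,qN^2]$ at the integers $\lfloor jqN^2/L\rfloor$, $0<j<L$. The \emph{skeleton} $S_{L,N}$ lists the increments of $X/N$ over these $L$ intervals, rounded to $L^{-2}\Zb^2$. It takes countably many values, and almost surely it eventually equals the corresponding skeleton $S_L$ of $W$. Apply \eqref{eq:weak} to the indicator of each value. Together with the $L^2$ bound, this gives $\Eb[\xi_N\mid S_{L,N}]\to\Eb[\xi\mid S_L]$ in $L^1$. Also $\Eb[\xi\mid S_L]\to\xi$ in $L^2$ as $L\to\infty$, because $W|_{[0,q]}$ is a uniform limit of functions of $S_L$. It thus suffices to prove, for every $m$ and with $L$ running through the multiples of $m$, that
\begin{equation}\label{eq:conc}
\limsup_{L\to\infty}\limsup_{N\to\infty}\Eb\big|\xi_N-\Eb[\xi_N\mid S_{L,N}]\big|\le Cm^{-1/6}.
\end{equation}

\emph{Resampling.} Group the $L$ intervals into $m$ consecutive \emph{blocks} of $L/m$ intervals each. Given the skeleton, the increments in different blocks are still independent. Let $X'$ be a conditionally independent copy of $X|_J$ given the skeleton. For a block $I$, let $Y_I$ equal $X$ on $I$ and have the increments of $X'$ elsewhere. The increments of $Y_I$ have the same law and the same skeleton as those of $X$.

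Let $\xi^I(X)$ be the part of $\xi_N$ that comes from the steps in $I$. By (W1), both $\xi^I(X)$ and $\xi^I(Y_I)$ are at most $M_I=c_w^{-1}N^{-4/3}M(I)$. Lemma \ref{lem:four} gives $\Eb M_I^2\le Cm^{-4/3}$ for large $N$. We claim that
\begin{equation}\label{eq:swap}
\lim_{L\to\infty}\limsup_{N\to\infty}\Eb\big|\xi^I(X)-\xi^I(Y_I)\big|=0.
\end{equation}
Given $X'$, the variables $\xi^I(Y_I)$ are independent. Their sum is therefore within
\[
\Big(\sum_I\Eb M_I^2\Big)^{1/2}\le Cm^{-1/6}
\]
in $L^2$ of its conditional mean $\Phi(X')$. Now $\Eb[\Phi(X')\mid X]$ is a function of the skeleton, and it is at least as close to $\xi_N$ in $L^1$ as $\Phi(X')$ is. So the expectation in \eqref{eq:conc} is at most $2\Eb|\xi_N-\Phi(X')|$, and \eqref{eq:swap} implies \eqref{eq:conc}.

\emph{Proof of \eqref{eq:swap}.} Since $M_I$ is bounded in $L^2$, we may discard events of small probability. Call a step $k$ of $I$ \emph{close} if $X(k)$ is within $dN$ of $X[J\setminus I]$. The expected contribution of the close steps to $M_I$ tends to zero as $N\to\infty$ and then $d\to0$. Indeed, the steps within time $\eta N^2$ of the ends of $I$ contribute $O(\eta^{2/3})$ by Theorem \ref{thm:one}(ii). A Brownian path visits each of its endpoints only once. So for small $\eta'$, with high probability all other steps are at distance at least $\eta'N$ from both endpoints of $X|_I$. Given the increments on $I$, such a step is close with uniformly small probability, by Donsker's theorem and because Brownian motion does not hit points.

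Fix a small $d$. Cut $[0,q]$ into equal pieces so short that, with high probability, the rescaled paths $X^N$ and $Y_I^N$ oscillate by less than $d/200$ on each. These paths have the same skeleton, so their uniform distance tends to zero in probability as $N\to\infty$ and then $L\to\infty$. By Lemma \ref{lem:contact}, with high probability the same pairs of pieces intersect for both. Lemma \ref{lem:pattern} with $\eta=d/40$ and (W2) now show that every step of $I$ that is not close has the same weight for $X$ and for $Y_I$. This proves \eqref{eq:swap}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:measure}}\label{sec:exit}
Let $\tau$ be the exit time of $X$ from $D(0,N)$, so that $\tau_N=\tau/N^2\to T$ almost surely. Consider the measure on the time axis
\[
\mu_N=c_w^{-1}N^{-4/3}\sum_kw_k([0,\tau])\,\delta_{k/N^2}.
\]

\begin{prop}\label{prop:exit}
The measures $\mu_N$ converge weakly in probability to a measure $\mu$ on $[0,T]$ that is the same function of $W$ for all weights. Its distribution function is almost surely $2/5$-H\"older.
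\end{prop}

\begin{proof}
Let $a<T$ be rational. Choose a closed disk $B$ centered at $W(T)$ that misses $W[0,a]$. Next choose $a'\in(a,T)$ with $W[a',T]$ in the interior of $B$, and a rational $q\in(a',T)$ with $W[q,T]\cap W[0,a']=\emptyset$. These relations persist for $X^N$ and $\tau_N$ when $N$ is large. Then $X^N[0,q]\cap X^N[a',\tau_N]=X^N[a',q]$ is connected. By (J), a point outside $B$ survives $X^N[0,\tau_N]$ exactly when it survives $X^N[0,q]$. With (W2), this shows that $\mu_N[0,a)$ eventually equals the variable $\xi_N$ of Proposition \ref{prop:fixed}. So it converges in probability on $\{a<T\}$.

It remains to prove equicontinuity. For fixed $q$, let $H_N$ be the maximum of
\[
N^{-4/3}M(I)\,(|I|/N^2)^{-2/5}
\]
over the dyadic intervals $I=[j2^l,(j+1)2^l]\subset[0,qN^2]$, $l\ge0$. Lemma \ref{lem:four} gives
\[
\Eb H_N^4\le Cq\sum_{2^l\le qN^2}(2^l/N^2)^{8/3-8/5-1}\le C(q).
\]
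An interval with integer endpoints is a union of at most two dyadic intervals of each length. By (W1), on $\{\tau_N\le q\}$ we get $\mu_N[s,t]\le CH_N(t-s+N^{-2})^{2/5}$ for all $s<t$. This gives the convergence, and the H\"older bound follows from Fatou's lemma along a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Denote the three constants $c_w$ by $c_{\rm edge}$, $c_{\rm vert}$ and $c_{\rm area}$. By Proposition \ref{prop:exit}, the image of $\mu_N$ under $X^N$ converges in probability to $W_*\mu$.

A point $y$ is at distance less than $1$ from $\fr(X[0,\tau])$ exactly when $D(y,1)$ meets $X[0,\tau]$ and survives it. The area weights count each such point once, apart from those near $X(0)$ or near the last incomplete step, whose area is $o(N^{4/3})$ in probability. With $\eps=1/N$ we conclude that
\begin{equation}\label{eq:mink}
\eps^{-2/3}\Area\big(\,\cdot\cap\fr(W[0,T])^\eps\big)\to\nu=c_{\rm area}W_*\mu\qquad\text{in probability}.
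\end{equation}
The vertex weights count each frontier vertex other than $0$ exactly once. So $\nu_N\to\nu$ in probability with $c_2=c_{\rm area}/c_{\rm vert}$.
\end{proof}

\section{Convergence under natural parametrization}\label{sec:curve}
Section \ref{sec:conf} shows that the frontiers converge in their conformal parametrizations, and Section \ref{sec:final} adds the clocks. Write $K=W[0,T]$ and $K_N=X^N[0,\tau_N]$, where $X$ is the walk. Let $\phi$ and $\phi_N$ be the boundary values of their exterior conformal maps. These are the closed curves that trace the frontiers counterclockwise.

\subsection{Convergence under reparametrization}\label{sec:conf}
\begin{prop}\label{prop:conf}
We have $\phi_N\to\phi$ uniformly on the unit circle, in probability.
\end{prop}

\begin{proof}
By Lemma \ref{lem:contact}, any subsequence has a further one along which the following holds almost surely. For all intervals $I,I'$ with distinct rational endpoints, $X^N[I]$ meets $X^N[I']$ for large $N$ exactly when $W[I]$ meets $W[I']$. We check the hypotheses of the criterion in Section \ref{sec:inputs} along it.

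Hausdorff convergence is clear. For a small rational $q$, choose a closed disk in a bounded component of $\Cb\setminus W[0,q]$. By Lemma \ref{lem:pattern} with $I=\{0\}$, this disk misses $\Ext(K_N)$ for large $N$.

Suppose that the $K_N$ are not uniformly locally connected. Each is locally connected, so along a subsequence there are times $s_N\to s$ and $t_N\to t$ with $W(s)=W(t)$ such that no continuum in $K_N$ of diameter at most some fixed $\eps$ joins $X^N(s_N)$ to $X^N(t_N)$. If $s=t$, the path between these times is such a continuum. Otherwise $s,t<T$, since $W(T)$ is visited once. Take short rational intervals $I,I'$ that are neighborhoods of $s,t$ in $[0,T)$. Then $X^N[I]\cup X^N[I']$ is such a continuum for large $N$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:multi}
Let $\Mc$ be the set of points with more than one preimage under $\phi$. Almost surely $W(T)\notin\Mc$, $\nu(\Mc)=0$, and $\nu$ has no atoms.
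\end{lemma}

\begin{proof}
Let $z\in\Mc$. The conformal images of the radial rays at two preimages of $z$ form a Jordan curve through $z$ and $\infty$ that meets $K$ only at $z$. A conformal map is not constant on a boundary arc, so $K$ has points on both sides of this curve. In particular $z\ne W(T)$, since $K\setminus\{W(T)\}$ is connected.

The point $z$ is visited at most twice, by \cite{BW96} applied to a rational interval in $[0,T)$. So $[0,T]\setminus W^{-1}(z)$ has at most three components, and two consecutive ones are mapped to opposite sides. Thus $z$ is the image of a cut time of some rational interval. By Kaufman's theorem, $\dim\Mc\le3/4$ and then $\dim W^{-1}(\Mc)\le3/8$. Likewise, the preimage of a point has dimension $0$. By Proposition \ref{prop:exit}, $\mu$ charges no set of dimension less than $2/5$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}
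\begin{proof}
Put $c_1=c_{\rm area}/c_{\rm edge}$. It suffices to prove that $\rho(\gamma_N,\wt\gamma)\to0$ almost surely along any subsequence on which the convergences in Propositions \ref{prop:exit} and \ref{prop:conf} and in \eqref{eq:mink} are almost sure.

Since $W(T)$ has a single preimage under $\phi$, the preimages of $X^N(\tau_N)$ under $\phi_N$ converge to it. Starting at these points, we view $\phi_N$ and $\phi$ as curves on $[0,1]$, and still $\phi_N\to\phi$ uniformly. Let $\ell_N$ be the increasing homeomorphism with $\phi_N=\gamma_N\circ\ell_N$.

The curve $\phi_N$ runs once along each side of an edge of $K_N$ that faces $\Ext(K_N)$. These sides are exactly what the edge weights count. So the image of $d\ell_N$ under $\phi_N$ converges to $\nu$, and every subsequential weak limit of $d\ell_N$ has image $\nu$ under $\phi$. By Lemma \ref{lem:multi}, such a limit has no atoms and gives $[0,s]$ the mass
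\[
\ell(s)=\nu(\phi[0,s]).
\]
Hence $\ell$ is continuous and $\ell_N\to\ell$ uniformly.

To identify $\ell$, let $P_1=\phi[0,s]$ and $P_2=\phi[s,1]$. These sets are closed, so \eqref{eq:mink} gives
\[
\limsup\eps^{-2/3}\Area(P_i^\eps)\le\nu(P_i),\qquad i=1,2,
\]
along our subsequence. Their neighborhoods cover that of the frontier, and $\nu(P_1)+\nu(P_2)=\nu(\Cb)$ by Lemma \ref{lem:multi}. Both bounds are therefore attained as limits, and $\ell(s)=\Cont_{4/3}(\phi[0,s])$. By the definition of the natural parametrization, $\ell$ is strictly increasing and $\phi=\wt\gamma\circ\ell$. Taking $\psi=\ell\circ\ell_N^{-1}$, we conclude that
\[
\rho(\gamma_N,\wt\gamma)\le\|\ell_N-\ell\|_\infty+\|\phi_N-\phi\|_\infty\to0.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:const}
\upshape We have $c_1<c_2$. To see this, change the vertex weight so that the mark is active only if $X(k+1)$ is visited at no other time of $J$ and, when $k+2\in J$, $X(k+2)=X(k)$. This weight counts certain leaves on the frontier. It satisfies (W1)--(W3), so Sections \ref{sec:moments} and \ref{sec:measure} apply to it with a constant $c_{\rm leaf}>0$. Deleting a leaf removes one vertex from the frontier and two steps from $\gamma_N$. Hence $c_{\rm edge}\ge c_{\rm vert}+c_{\rm leaf}$.
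\end{rmk}

\appendix
\section{Proofs of Lemmas \ref{lem:sep} and \ref{lem:start}}\label{app:sep}
All distances and times in this appendix are measured on the cylinder.

\begin{proof}[Proof of Lemma \ref{lem:sep}]
Let $g$ be the probability to be bounded. For $\delta\le1$, call a configuration at level $\ell\in[0,1]$ \emph{$\delta$-open} if $Z$ survives the union of the trace and the two closed $\delta$-disks about the tips.

\emph{(a) From a $\delta$-open configuration, the event of the lemma has probability at least $c\delta^4$.} Take a path from $Z$ to infinity that avoids the trace and the disks, and stop it when it first reaches level $\ell$. Continue it horizontally to level $2$, then along a shortest segment to $3+i\pi$, then horizontally for ever. Let $O$ be the bent half-strip obtained by removing this continuation from $\{\Re>\ell\}$.

With probability $1/3$, an arm leaves the $\delta/2$-disk about its tip at level at least $\ell+\delta/4$. It is then in the rectangle $O\cap\{\Re<2\}$, at distance at least $\delta/4$ from its sides. With probability at least $c\delta^2$, it exits this rectangle through the middle third of the right side. From there, with probability at least $c$, it follows a tube in $O\cap(\{\Re<3\}\cup\Sigma)$ and reaches level $4$ in $\Delta$. If both arms do this, the trace is good.

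\emph{(b) From a configuration that is not $\delta$-open, $Z$ fails to survive up to level $\ell+3\delta$ with probability at least $c$.} Indeed, it is enough that each arm surrounds its $\delta$-disk before moving a distance $2\delta$.

Let $E_j$ be the event that the configuration is $4^{-j}$-open at some level in $4^{-j}\Zb\cap[0,2^{-j}]$. Applying (a) at the first such level gives $\Pb(E_j)\le C4^{4j}g$. If $h(\omega)>0$, then $\omega$ itself is $\delta$-open for small $\delta$, so $E_j$ is certain for large $j$. Thus either $E_0$ or some $E_{j+1}\setminus E_j$ occurs. The event $E_{j+1}$ is decided at level $2^{-j-1}$. Between that level and $2^{-j}$ we can apply (b), with $\delta=4^{-j}$, at least $\lfloor2^j/6\rfloor$ times. Therefore
\[
h(\omega)\le\Pb(E_0)+\sum_{j\ge0}Ce^{-c2^j}\Pb(E_{j+1})\le Cg.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:start}]
Let $B$ be Brownian motion on the cylinder. The measure on paths
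\[
\Lambda=\int dx\int_0^\infty dt\ \Pb^x\big(B|_{[0,t]}\in\cdot\,\big)
\]
is invariant under time reversal and under reflection in level $4$.

Take the target $Z=\{\Re\le8-n\}$, and start two arms from independent uniform points of the band $\{7-n\le\Re\le8-n\}$. They reach level $8-n$ at uniform points, and what they do before that does not affect the survival of $Z$. By \eqref{eq:arm} and Lemma \ref{lem:sep}, with probability at least $ce^{-\alpha n}$ they reach level $4$ in $\Delta$ with a good trace. For any $t_1,t_2\in[1,2]$, they then have a chance at least $c$ to stay in $\Sigma$ for these additional times and end in $\Delta$. So the pairs of paths from the band to $\Delta$ with good union have $\Lambda\otimes\Lambda$-mass at least $ce^{-\alpha n}$.

Reverse and reflect these pairs. We obtain pairs from $\Delta$ to the band $\{n\le\Re\le n+1\}$. Their union lies in $\{\Re>5\}\cup\Sigma$, and some path from the left end of the cylinder to level $n$ avoids both this union and $\Sigma$. In particular, $\Gamma_n$ is nice, and after reaching level $n$ neither path closes a loop around the cylinder inside $\{n-2<\Re<n\}$. From anywhere in the band, such a loop is closed within unit time with probability at least $c$. So the expected time spent in the band before that happens is bounded. By the strong Markov property, the mass of the reversed pairs is at most $C\,\Pb(\Gamma_n\text{ is nice})$. Hence $\Pb(\Gamma_n\text{ is nice})\ge ce^{-\alpha n}$.

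To make $\Gamma_8$ connected, first let the arms run inside $\Sigma$ for two units of time, crossing each other during the first. On this event the law of their final positions dominates a positive multiple of the uniform law on $\Delta\times\Delta$. Now apply the bound just proved, noting that adding a subset of $\Sigma$ does not affect niceness.
\end{proof}

\section{Proof of Lemma \ref{lem:couple}}\label{app:couple}
\begin{proof}
We discard negligible events, so $X[0,1]\subset D(0,N^{1/2})$ and the coupled arms stay within $N^{1/4}$ of each other. Condition on $X|_{J_{R_0}}$ and fix a mark counted by $w(J_{R_0})$. It suffices to bound by $CN^{-c}$ the probability that it is counted by the first term of the lemma and not by the second. We use only that $R_0\ge N^{7/8}$, so $c$ does not depend on $\delta$.

By \eqref{eq:loop}, except with probability $CN^{-c}$, an arm of $Y$ that returns to $D(0,N^{3/4})$ first surrounds the target. So we may assume that there is no such return up to the times $\sigma_i$. By (W2), the mark then stays active for both paths. This settles the Brownian case.

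For the walk, the target has at most four points, and we may fix one of them, $z$, that survives $X[J_{R_0}]$. Let $\theta,\theta'$ be continuous arguments of $Y-z$ and $Y'-z$ that agree on $J_{R_0}$. They differ by $o(1)$ on $\win{\sigma_1,\sigma_2}$. Suppose that $z$ does not survive $Y'$ on this interval. By (E), $Y'$ takes the same value at two times, not both in $J_{R_0}$, at which $\theta'$ differs by at least $2\pi$. Passing to $Y$ and rounding, we find an integer time $t$ on some arm $i$, between $T^i_{R_0}$ and $\sigma_i$ in the clock of that arm, and a time $s$ such that
\begin{equation}\label{eq:near}
|Y(t)|\ge N^{3/4},\qquad|Y(s)-Y(t)|<3N^{1/4},\qquad|\theta(s)-\theta(t)|\ge5.
\end{equation}
Here $s$ lies in $J_{R_0}$, or on the other arm up to $\sigma_{3-i}$, or on arm $i$ before $t$.

Fix $i$ and condition on the other arm. The first $t$ for which such an $s$ exists is a stopping time for arm $i$. By \eqref{eq:loop}, except with probability $CN^{-c}$, the arm then closes a loop around $D(Y(t),3N^{1/4})$ before leaving $D(Y(t),N^{1/2})$, and within time $N^{3/2}$. The argument about $z$ varies by $o(1)$ in the larger disk. By \eqref{eq:near}, the part of $Y$ that runs from $s$ towards $t$ must therefore leave this disk, and it meets the loop before doing so. At the meeting point the two values of $\theta$ differ by at least $4$. By (E), $z$ does not survive $Y$ on $\win{\sigma_1+N^{3/2},\sigma_2+N^{3/2}}$. A union bound over $i$ and $z$ completes the proof.
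\end{proof}

\end{document}
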